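\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip\par{\bf #1}\ }
\newcommand{\QED}{\qquad Q.E.D.\medskip}
\begin{document}
\title{Four tetrahedra and the Qiu--Wang theorem\\ on handle additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiu and Wang found a small hyperbolic knot in the genus 3 handlebody
whose exterior, for each $g\ge 2$, acquires an essential separating
closed surface of genus $g$ under infinitely many hyperbolic handle
additions along separating slopes. We give a short proof of their
theorem. Our knot exterior is made of four ideal tetrahedra, and belongs
to a family studied by Frigerio, Martelli and Petronio. It contains a
separating once-punctured torus, and all the required surfaces come from
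tubing this punctured torus along curves in the boundary.
\\keywords. Handle addition, Small knot, Ideal triangulation.
\end{abstract}

\sect{\S 1. Introduction.}

Our 3-manifolds are compact and orientable, and homology has integer
coefficients. A closed surface embedded in a 3-manifold $W$ is
{\it essential} if it is incompressible and not parallel to a component
of $\partial W$. (A sphere counts as incompressible when it bounds no
ball.) We call $W$ {\it small} if it has no such surface, and
{\it hyperbolic} if the complement of its boundary tori carries a
complete finite volume hyperbolic metric with totally geodesic boundary.
The same words are applied to a knot $K\subset W$ when they apply to its
exterior $W_K$.

For a {\it slope} $r$, that is, an essential simple closed curve in
$\partial W$ taken up to isotopy, $W(r)$ is the result of adding a
2-handle along $r$ and filling any resulting boundary sphere with a ball.
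Qiu and Wang studied the following question.

\head{Question 1.} If a hyperbolic 3-manifold $W$ has no essential closed
surface of genus $g$, for how many slopes $r$ can $W(r)$ have one?

\medskip
The purpose of this paper is to give a short proof of their answer.

\head{Theorem 1 (Qiu--Wang [QW2]).} The handlebody $H$ of genus 3
contains a small hyperbolic knot $K$ with the following property. For
every $g\ge 2$, infinitely many separating slopes $r\subset\partial H$
give a manifold $H_K(r)$ which is hyperbolic and contains an essential
separating closed surface of genus $g$.

\head{Comments.}

(1) When $\partial W$ is a torus, the number in Question 1 is finite.
This is due to Thurston [T] for $g\le 1$ and to Hatcher [Ha] in general.
For boundary of higher genus, Scharlemann and Wu [SW] showed that only
finitely many separating slopes destroy hyperbolicity. So Theorem 1
cannot be extended to $g\le 1$.

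(2) Qiu and Wang treated even $g$ in [QW1] and all $g\ge2$ in [QW2]. They
attach nested bands to a disk in $H$ and place a knot so that it misses
all the resulting surfaces. Most of [QW2] is then a case analysis showing
that this knot is hyperbolic and small. We keep two of their ideas: the
nested bands, which go back to [Q], and the use of Jaco's handle addition
lemma and of [SW] at the end.

(3) Our knot is chosen differently. Its exterior lies in the class
$\mathcal M_{3,1}$ of Frigerio, Martelli and Petronio [FMP], who proved
that all members of this class are hyperbolic, small, and exteriors of
knots in $H$. Thus Lemmas 2.1, 4.1 and 5.1 below are essentially special
cases of their results, and \S 5 is a short form of their normal surface
argument. We prove all three lemmas. What is added here is that a
suitable member of the class contains a punctured torus which can replace
the disk of Qiu and Wang. The bands are then attached inside the knot
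exterior, so they place no constraint on the knot.

\head{Outline of the proof and organization of the paper.} In \S 2 we
build $H_K$ from four tetrahedra. Two of them are cut off by a
once-punctured torus $F$, and attaching $2g-2$ bands to $F$ gives
surfaces $S_{g,l}$, $l\ge 1$. An intersection number distinguishes their
boundary slopes. In \S 3 the normal form in a free product shows that
$S_{g,l}$ is incompressible, and Theorem 1 follows once $K$ is known to
be hyperbolic and small. These two properties are proved in \S 4 by
adding angles and in \S 5 by counting points on edges. Apart from
textbook facts, we use four general theorems, stated as Theorems A--D
where they are needed.

\sect{\S 2. Construction of $K$ and of the surfaces $S_{g,l}$.}

\head{The knot.} Take a triangular bipyramid with poles $v,w$ and
equatorial vertices $p_i$, $i\in\Z/3$. Its equatorial triangle divides it
into an {\it upper} tetrahedron, containing $v$, and a {\it lower} one,
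containing $w$. Take a second copy, with primed labels, and glue the
faces of the first bipyramid to those of the second by
\[
\sigma_i:(v,p_i,p_{i+1})\mapsto(p_i',v',p_{i+1}'),\qquad
\tau_i:(w,p_i,p_{i+1})\mapsto(w',p_{i+2}',p_{i+1}').
\]
All six maps reverse the boundary orientations. They identify oriented
edges as follows:
\begin{gather*}
p_ip_{i+1}\xrightarrow{\sigma_i}v'p'_{i+1}
\xrightarrow{\sigma_{i+1}^{-1}}p_{i+1}v
\xrightarrow{\sigma_i}p'_{i+1}p'_i
\xrightarrow{\tau_{i-1}^{-1}}p_{i-1}p_i,\tag{2.1}\\
wp_i\xrightarrow{\tau_i}w'p'_{i+2}
\xrightarrow{\tau_{i+1}^{-1}}wp_{i+2}.
\end{gather*}
Hence no edge is identified with its reverse, and the quotient has two
edges. Of the 24 edges of the four tetrahedra, the six at $w$ or $w'$
form an edge $f$, and the other eighteen form an edge $e$. There are two
vertices, one formed by $w,w'$ and one by all the rest.

Truncating the vertices gives an orientable 3-manifold $M$ with
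$\partial M=T\sqcup\Sigma$. The link $T$ of $w$ has 2 triangles, 3 edges
and 1 vertex, so it is a torus. The other link $\Sigma$ has 14 triangles,
21 edges and 3 vertices, so it has genus 3.

Let $E$ be a thin regular neighborhood of the arc $e\cap M$. We regard
$E$ as a 2-handle, attached to $\overline{M-E}$ along a meridian $m$ of
$e$. The equatorial triangles meet $\overline{M-E}$ in two disks $D,D'$,
which divide it into an upper part $P$ and a lower part $U$. The part $P$
consists of two balls glued along three disks, so it is a handlebody of
genus 2.

\head{Lemma 2.1.} Some Dehn filling $H$ of $M$ along $T$ is a handlebody
of genus 3, with $H_1(H)=H_1(P)\oplus\Z$.

\head{Proof.} The lower tetrahedra, glued by the $\tau_i$ alone, form a
cone over a torus with one vertex, three edges and two triangles. We get
$U$ by removing neighborhoods of the apex and of the 1-skeleton of the
base. So $U\cong T\times[0,1]$, with $T=T\times 0$, and
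$D,D'\subset T\times 1$ are slightly shrunken copies of the two
triangles. The curve $m$ meets $T\times1$ in three arcs from $D$ to $D'$,
one across each edge. Thus an edge of $T\times1$ is an essential simple
closed curve $\mu$ which misses $D\cup D'$ and crosses $m$ once.

Fill $T$ along the slope parallel to $\mu$. Then $U$ becomes a solid
torus, that is, a ball containing $D\cup D'$ in its boundary together
with a 1-handle whose cocore is bounded by $\mu$. This 1-handle is
cancelled by $E$. What remains is $P$ with a ball attached along the two
disks $D,D'$.\QED

Let $K$ be the core of the filling, so that $H_K=M$ and
$\partial H=\Sigma$.

\head{The punctured torus.} Put $Q=U\cup E$ and $F=P\cap Q$. The surface
$F$ is properly embedded in $M$, and $\gamma=\partial F$ divides $\Sigma$
into $A=P\cap\Sigma$ and $B=Q\cap\Sigma$.

\head{Lemma 2.2.} $F$ is a once-punctured torus, and $H_1(F)$ maps onto a
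subgroup of index 7 in $H_1(P)$.

\head{Proof.} By (2.1), $F$ consists of $D$, $D'$ and three strips in
$\partial E$. The $i$-th strip joins the side $p_ip_{i+1}$ of $D$ to the
side $p'_{i+1}p'_i$ of $D'$. So $\chi(F)=-1$, and $\partial F$ is a
single circle, passing the corners in the order
$p_0,p_1',p_2,p_0',p_1,p_2'$. As $F\subset\partial P$ is orientable, it
is a once-punctured torus.

A spine of $P$ has a vertex in each upper tetrahedron and an edge
$\epsilon_i$ dual to each $\sigma_i$, directed towards the primed
tetrahedron. By (2.1), the core $s_i$ of the $i$-th strip follows the
path $\epsilon_i\epsilon_{i+1}^{-1}\epsilon_i$. Thus on first homology
\[
s_0-s_1\mapsto 2(\epsilon_0-\epsilon_1)-(\epsilon_1-\epsilon_2),\qquad
s_1-s_2\mapsto (\epsilon_0-\epsilon_1)+3(\epsilon_1-\epsilon_2).
\]
The determinant is 7.\QED

It follows that $A$ has genus 1 and $B$ has genus 2. The two lemmas
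provide isomorphisms
\[
\psi:H_1(P,F)\to\Z/7,\qquad \phi:H_1(H,P)\to\Z,
\]
which we apply both to loops and to arcs with ends on $\gamma$. The
boundary of a handlebody carries all of its first homology. Since
$H_1(\partial P)=H_1(F)\oplus H_1(A)$, the map $\psi$ is nonzero on
$H_1(A)$. Since $H_1(\partial H)=H_1(A)\oplus H_1(B)$, the map $\phi$ is
nonzero on $H_1(B)$. We use these facts to choose arcs and curves on each
side of $\gamma$.

In $A$, take a basis $\xi,\eta$ of $H_1(A)=H_1(A,\gamma)$ with
$\psi(\xi)\ne0$. For $l\ge1$, represent the primitive class $\xi+7l\eta$
by a simple closed curve $\bar a_l$ in the interior of $A$, and also by a
proper arc $a_l$ disjoint from $\bar a_l$. Then
\[
\psi(a_l)\neq0.\tag{2.2}
\]

In $B$, a standard homology basis contains simple closed curves
$\bar b,d$ which cross once, with $\phi(\bar b)\ne0$. After twisting $d$
along $\bar b$ if necessary and choosing orientations, we have
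$\phi(\bar b)>0$ and $\phi(d)>0$. Open up $\bar b$ along a path to
$\gamma$ that avoids $d$. This gives a proper arc $b\subset B$ which
crosses $d$ once, with $\phi(b)=\phi(\bar b)$.

\head{The surfaces.} Fix $g\ge2$ and $l\ge1$, and write $n=2g-2$ and
$a=a_l$. Slide the ends of $a$ along $\gamma$ so that $c=a\cup b$ is an
oriented simple closed curve. A thin annulus
$N=c\times[-1,1]\subset\Sigma$ misses $\bar a_l$, meets $\gamma$ in two
fibers, and meets $d$ in one fiber. Replace this last fiber by a helix
with the same ends which winds $n$ times around $N$ in the direction of
$c$. This turns $d$ into an oriented simple closed curve
$\lambda=\lambda_{g,l}$, with
\[
[\lambda]=[d]+n[c].
\]

The helix crosses $\gamma$ at points $z_1,\dots,z_{2n}$, numbered along
$\lambda$. The arc of $\lambda$ from $z_j$ to $z_{j+1}$, $1\le j<2n$, is
parallel to $a$ for odd $j$ and to $b$ for even $j$. For $1\le k\le n$,
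let $\alpha_k$ be the arc of $\lambda$ running forward from $z_{2n+1-k}$
to $z_k$. Then $\alpha_1\subset B$, and $\alpha_{k+1}$ is $\alpha_k$
extended at both ends, by copies of $a$ if $k$ is odd and by copies of
$b$ if $k$ is even. The formula for $[\lambda]$ gives
$[\alpha_1]=[d]+[b]$ in $H_1(B,\gamma)$, so
\[
0<\phi(b)<\phi(\alpha_1).\tag{2.3}
\]

We now tube $F$ along $\alpha_1,\dots,\alpha_n$ in turn. To be precise,
take concentric half-disks $\Omega_1\supset\dots\supset\Omega_n$ of
strictly decreasing radii, and let $\omega_k$ be the semicircle in
$\partial\Omega_k$. Identify a thin neighborhood of $\lambda$ in $M$ with
$\lambda\times\Omega_1$, so that it misses $\bar a_l$, meets $\Sigma$
along the diameters, and meets $F$ in the half-disks
$z_j\times\Omega_1$. For each $k$, remove the two half-disks
$\partial\alpha_k\times\Omega_k$ from $F$ and attach the band
$\alpha_k\times\omega_k$. Call the result $S=S_{g,l}$. It is properly
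embedded, since each band passes through the larger notches made for the
earlier ones.

The two sides of $S$ can be read off from this model. Let
$R=\bigcup_k\alpha_k\times\Omega_k$. The manifolds $P^-=\overline{P-R}$
and $Q^-=\overline{Q-R}$ are obtained by digging disjoint grooves along
boundary arcs, so they are isotopic copies of $P$ and $Q$. The set $R$ is
the union of the 1-handles
\[
J_k=\alpha_k\times\overline{\Omega_k-\Omega_{k+1}},\qquad 1\le k\le n,
\]
where $\Omega_{n+1}=\emptyset$. The outer wall of $J_k$ is the $k$-th
band, and for $k<n$ its inner wall lies in the next band. Its two ends
are attached to the side of $F$ that $\lambda$ enters on leaving
$\alpha_k$. This is $P^-$ for odd $k$ and $Q^-$ for even $k$. Hence $S$
divides $M$ into
\[
X=P^-\cup J_1\cup J_3\cup\dots\cup J_{n-1},\qquad
Y=Q^-\cup J_2\cup J_4\cup\dots\cup J_n.\tag{2.4}
\]
Note that $\bar a_l\subset X$ and $T\subset Y$. Also $\lambda\subset Y$,
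because $\alpha_n\subset J_n$ and the rest of $\lambda$ lies in $Q^-$.

\head{Lemma 2.3.} $S_{g,l}$ is orientable of genus $g$, and its boundary
is a single curve $r_{g,l}$. This curve divides $\Sigma$ into
$X\cap\Sigma$, of genus 1, and $Y\cap\Sigma$, of genus 2.

\head{Proof.} The surface $S\subset\partial X$ is orientable. Since
$\gamma$ separates $\Sigma$, it runs through the two fibers of
$\gamma\cap N$ in opposite directions. So the points $z_j$ lie on
$\gamma$ in the cyclic order
\[
z_1,z_3,\dots,z_{2n-1},\ z_{2n},z_{2n-2},\dots,z_2,
\]
in which the two ends of each $\alpha_k$ are $n$ places apart. Number the
$2n$ arcs between these points cyclically. After following the $j$-th
arc, $\partial S$ runs along a band and continues on arc number $j+n+1$.
As $n$ is even, $n+1$ is prime to $2n$. So $\partial S$ is connected, and
$\chi(S)=-1-n=1-2g$ shows that $S$ has genus $g$.

By (2.4), $X$ is a handlebody of genus $2+n/2=g+1$. Its boundary is
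$S\cup(X\cap\Sigma)$, so $X\cap\Sigma$ has genus 1.\QED

\head{Lemma 2.4.} If $l\ne l'$, then $r_{g,l}$ and $r_{g,l'}$ are
different slopes.

\head{Proof.} The curve $\bar a_{l'}$ lies on the genus 1 side of
$r_{g,l'}$, and $\lambda_{g,l}$ lies on the genus 2 side of $r_{g,l}$. If
the slopes were equal, these two curves could be isotoped apart. But
their algebraic intersection number is
\[
n\,(\xi+7l'\eta)\cdot(\xi+7l\eta)=\pm7n(l-l'),
\]
which is not zero.\QED

\sect{\S 3. Proof of Theorem 1, granted that $K$ is hyperbolic and
small.}

Write $r=r_{g,l}$, and let $\hat S=\hat S_{g,l}\subset M(r)$ be the union
of $S$ and the core of the 2-handle. It is a closed surface of genus $g$
which divides $M(r)$ into $X(r)$ and $Y(r)$. We need two propositions.

\head{Proposition 3.0.} $M=H_K$ is hyperbolic and small. In particular it
is irreducible and has incompressible boundary.

\head{Proposition 3.1.} $\hat S_{g,l}$ is essential in $M(r_{g,l})$ for
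all $g\ge2$ and $l\ge1$.

\medskip
We also use the following two results.

\head{Theorem A ([SW, Theorem 3.4]).} Let $W$ be a hyperbolic 3-manifold.
On a component of $\partial W$ of genus at least 2, there are only
finitely many separating slopes $r$ for which $W(r)$ is not hyperbolic.

\head{Theorem B (Jaco's handle addition lemma [J]).} Let $W$ be an
irreducible 3-manifold with compressible boundary, and let
$r\subset\partial W$ be a simple closed curve such that $\partial W-r$ is
incompressible. Then $W(r)$ is a ball or has incompressible boundary.

\head{Proof of Theorem 1.} Fix $g\ge2$. By Lemmas 2.3 and 2.4, the
$r_{g,l}$ are infinitely many separating slopes in $\partial H$. By
Proposition 3.1, each produces an essential separating closed surface of
genus $g$. By Proposition 3.0 and Theorem A, the manifolds
$H_K(r_{g,l})$ are hyperbolic once finitely many $l$ are discarded.\QED

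Proposition 3.0 is proved in \S\S 4 and 5, using only the triangulation.
The rest of this section proves Proposition 3.1. Angle brackets denote
the free group on the listed letters.

\head{Lemma 3.2.} Let $L$ be a subgroup of a group $G$, let $u\in G-L$,
and let $I$ be an index set. The homomorphism
\[
L*\langle x_k,y_k:k\in I\rangle\longrightarrow G*\langle x_k:k\in I\rangle
\]
which fixes $L$ and each $x_k$, and sends $y_k$ to $ux_ku$, is injective.

\head{Proof.} Write an element outside $L$ in reduced form
$h_0\zeta_1h_1\cdots\zeta_qh_q$. Here $q\ge1$, $h_j\in L$, each $\zeta_j$
is some $x_k^{\pm1}$ or $y_k^{\pm1}$, and $h_j\ne1$ whenever
$\zeta_{j+1}=\zeta_j^{-1}$. Each $\zeta_j$ contributes one letter
$x_k^{\pm1}$ to the image. Suppose that $\zeta_j$ and $\zeta_{j+1}$
contribute mutually inverse letters, and consider the element of $G$
between them. If $\zeta_{j+1}=\zeta_j^{-1}$, it is a conjugate of
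$h_j\ne1$. Otherwise exactly one of $\zeta_j,\zeta_{j+1}$ is
$y_k^{\pm1}$, and the element is $u^{\pm1}h_j$ or $h_ju^{\pm1}$, which
lies outside $L$. So the image is reduced, and hence nontrivial.\QED

\head{Lemma 3.3.} The maps $\pi_1(S)\to\pi_1(X)$ and
$\pi_1(S)\to\pi_1(Y)$ are injective.

\head{Proof.} Choose a subarc of $\gamma$ containing $\gamma\cap N$, and
a disk neighborhood $O$ of it in $F$ containing all the half-disks
$z_j\times\Omega_1$. Take the base point in $O\cap S$, and turn arcs with
ends in $O$ into loops by closing them up in $O$. Then all the copies of
$a$ in $\lambda$ represent one element $a\in\pi_1(P)$, and all the copies
of $b$ represent one element $b\in\pi_1(Q)$. If $x_k$ is the core of the
$k$-th band, then
\[
\pi_1(S)=\pi_1(F)*\langle x_1,\dots,x_n\rangle.
\]
The arc $x_k$ runs once along the outer wall of $J_k$. The arc $x_{k+1}$
runs once along its inner wall, and is extended at both ends by copies of
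$a$ or of $b$. So (2.4) gives
\begin{align*}
\pi_1(X)&=\pi_1(P)*\langle x_1,x_3,\dots,x_{n-1}\rangle,&
x_{k+1}&=ax_ka\quad(k\text{ odd}),\\
\pi_1(Y)&=\pi_1(Q)*\langle x_2,x_4,\dots,x_n\rangle,&
x_{k+1}&=bx_kb\quad(k\text{ even},\ k<n).
\end{align*}
In $\pi_1(Y)$ we also have $x_1=\alpha_1\in\pi_1(Q)$.

The group $\Gamma=\pi_1(F)*\langle x_1\rangle$ is free of rank 3. By
Lemmas 2.1 and 2.2 and (2.3), its image in $H_1(H)$ has rank 3. Its image
in the free group $\pi_1(H)$ is therefore free of rank exactly 3. Free
groups of finite rank are Hopfian, so $\Gamma\to\pi_1(H)$ is injective.
Consequently $\pi_1(F)$ embeds in $\pi_1(P)$, and $\Gamma$ embeds in
$\pi_1(Q)$.

By (2.2), $a\notin\pi_1(F)$. For $X$, apply Lemma 3.2 with
$(G,L,u)=(\pi_1(P),\pi_1(F),a)$, $I=\{1,3,\dots,n-1\}$ and $y_k=x_{k+1}$.

Since $\phi(\Gamma)=\phi(\alpha_1)\Z$, (2.3) shows that
$b\notin\Gamma$. For $Y$, apply Lemma 3.2 with
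$(G,L,u)=(\pi_1(Q),\Gamma,b)$, $I=\{2,4,\dots,n\}$ and $y_k=x_{k+1}$ for
$k<n$, and restrict to the free factor which omits $y_n$.\QED

\head{Proof of Proposition 3.1.} We check the hypotheses of Theorem B for
$W=X$ and $W=Y$. A sphere in the interior of $W$ bounds a ball in $M$.
This ball misses $S$, which is connected and reaches $\partial M$. So $W$
is irreducible. The cocore of $J_1$ or of $J_2$ is a nonseparating disk
in $W$, so $\partial W$ is compressible. The surface $S$ is
incompressible in $W$ by Lemma 3.3. The other components of
$\partial W-r$ are components of $\partial M-r$. They are incompressible
because $\partial M$ is incompressible and $r$ is essential in $\Sigma$.

Theorem B shows that $\hat S$ is incompressible in both $X(r)$ and
$Y(r)$, hence in $M(r)$. If it were boundary parallel, one of these two
manifolds would be $\hat S\times[0,1]$. But $\partial X(r)$ consists of a
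torus and $\hat S$, which has genus $g\ge2$, while $\partial Y(r)$ has
three components.\QED

\sect{\S 4. $H_K$ is hyperbolic.}

We use the angle criterion of Casson and Lackenby, in the following form.

\head{Theorem C ([L, Theorem 2.2]).} Let $W$ be a connected, ideally
triangulated 3-manifold. Suppose each edge of each tetrahedron is given
an angle in $(0,\pi)$, so that the angles around every edge of the
triangulation sum to $2\pi$, and the three angles at every vertex of
every tetrahedron sum to at most $\pi$. Then $W$ is hyperbolic,
irreducible and $\partial$-irreducible.

\head{Lemma 4.1.} $M$ is hyperbolic, irreducible and
$\partial$-irreducible.

\head{Proof.} Give the angle $\pi/3$ to the six edges forming $f$, and
$\pi/9$ to the eighteen edges forming $e$. Both totals are $2\pi$. At a
vertex of an upper tetrahedron the sum is $\pi/3$. In a lower tetrahedron
it is $\pi$ at the pole and $5\pi/9$ at the other vertices.\QED

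\sect{\S 5. $H_K$ is small.}

\head{Theorem D (Haken; see [M, Chapter 3]).} In an irreducible, ideally
triangulated 3-manifold, every closed incompressible surface is isotopic
to a normal surface, that is, one meeting each tetrahedron in disjoint
normal triangles and quadrilaterals.

\head{Lemma 5.1.} Every connected closed incompressible surface
$Z\subset M$ is parallel to $T$ or to $\Sigma$.

\head{Proof.} By Lemma 4.1 and Theorem D we may take $Z$ to be normal. In
a given tetrahedron, count the points of $Z$ on each of the three pairs
of opposite edges. The three counts agree: each is $2|Z\cap e|$ in an
upper tetrahedron, and $|Z\cap e|+|Z\cap f|$ in a lower one. A triangle
contributes $(1,1,1)$ to these counts. A quadrilateral contributes
$(0,2,2)$ in some order, and the order is the same for all quadrilaterals
in the tetrahedron, since they are disjoint. So there are no
quadrilaterals. A connected normal surface made of triangles is a vertex
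link.\QED

\head{Proof of Proposition 3.0.} Combine Lemmas 4.1 and 5.1.\QED

\bigskip
{\bf References.}
\medskip

[FMP] \ R. Frigerio, B. Martelli and C. Petronio, Dehn filling of cusped
hyperbolic 3-manifolds with geodesic boundary, J. Differential Geom. 64
(2003), 425--455; arXiv:math/0301114.

[Ha] \ A. Hatcher, On the boundary curves of incompressible surfaces,
Pacific J. Math. 99 (1982), 373--377.

[J] \ W. Jaco, Adding a 2-handle to a 3-manifold: an application to
property R, Proc. Amer. Math. Soc. 92 (1984), 288--292.

[L] \ M. Lackenby, An algorithm to determine the Heegaard genus of simple
3-manifolds, Algebr. Geom. Topol. 8 (2008), 911--934; arXiv:0709.0376.

[M] \ S. Matveev, Algorithmic Topology and Classification of 3-Manifolds,
Springer, 2003.

[Q] \ R. Qiu, Incompressible surfaces in handlebodies and closed
3-manifolds of Heegaard genus 2, Proc. Amer. Math. Soc. 128 (2000),
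3091--3097.

[QW1] \ R. Qiu and S. Wang, Small knots and large handle additions, Comm.
Anal. Geom. 13 (2005); arXiv:math/0402120.

[QW2] \ R. Qiu and S. Wang, Handle additions producing essential
surfaces, arXiv:math/0601597 (2006).

[SW] \ M. Scharlemann and Y.-Q. Wu, Hyperbolic manifolds and degenerating
handle additions, J. Austral. Math. Soc. Ser. A 55 (1993), 72--89.

[T] \ W. Thurston, Three dimensional manifolds, Kleinian groups and
hyperbolic geometry, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{document}
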